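\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wh}{wh}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Convolution Equations in Domains]{The Theorem of Supports and Solvability in Domains on Noncompact Symmetric Spaces}
\author{Claude}
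\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be a symmetric space of noncompact type. We prove the Titchmarsh--Lions theorem of supports on $X$, and the Paley--Wiener theorem for an arbitrary compact convex subset of $X$. It follows that every convolution operator with slowly decreasing spherical transform, and in particular every nonzero invariant differential operator, is surjective on smooth functions over every convex domain. For domains with $C^2$ boundary, the solvability of all invariant differential equations is shown to be governed by a Levi form: the second fundamental form restricted to the tangent vectors which commute with the normal.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/K$ be a symmetric space of noncompact type, and let $\mu$ be a $K$-invariant distribution of compact support on $X$. Our subject is the equation $f*\mu=F$ for smooth functions which are defined only on open subsets of $X$. The main examples come from the invariant differential operators and from the mean value operators
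\[
M^hf(g\cdot o)=\int_K f(gkh\cdot o)\,dk .
\]

In $\mathbb R^n$, the theory of Malgrange, Ehrenpreis and H\"ormander (\cite{Ma}, \cite{Eh}, \cite{Ho2}) has two halves. The analytic half says that the equation is solvable in the whole space when the Fourier transform of $\mu$ is slowly decreasing. The geometric half rests on the theorem of supports of Titchmarsh and Lions, and gives existence and approximation of solutions in every convex domain.

The analytic half has been carried over to $X$. Helgason \cite{He} proved that invariant differential operators are surjective on $\E(X)=C^\infty(X)$. Christensen, Gonzalez and Kakehi \cite{CGK} proved this for all $\mu$ with slowly decreasing spherical transform, and Gonzalez, Kakehi and Wang \cite{GKW} proved the converse. See \cite{OSW}, \cite{OP} and \cite{Pa} for other function spaces, for systems, and for harmonic $NA$ groups. To our knowledge, the geometric half has been available only for balls \cite{He} and for $K$-invariant convex sets (\cite{An}, \cite{BS}). In $X$, balls do not determine convex hulls. For example, the intersection of all discs containing two points of the hyperbolic plane is a lens, not a segment.

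We supply the geometric half. With $\ch$ denoting the closed geodesically convex hull, we prove that
\begin{equation}\label{E:intro}
\ch\supp(u*\mu)=\ch(\supp u\cdot\supp\mu)
\end{equation}
for all compactly supported distributions $u$ and all $\mu$ (Theorem \ref{T:supports}). We also characterize the Fourier transforms of the distributions supported in any given compact convex set (Theorem \ref{T:PW}). As a consequence, if $\mu$ has slowly decreasing spherical transform, then $f*\mu=F$ is solvable in every convex domain, and solutions of the homogeneous equation there are limits of sums of plane wave solutions (Theorem \ref{T:surj}).

We then ask in which domains \emph{all} invariant differential equations can be solved. In $\mathbb R^n$ these are the convex domains. In rank one every domain qualifies, because the operators are elliptic. Both answers are instances of one boundary condition: the second fundamental form should be nonnegative on the tangent vectors that commute with the normal. For $C^2$ boundaries we prove that this condition is necessary wherever the normal is a regular vector, and that it is sufficient if it holds strictly wherever the normal is singular (Theorem \ref{T:Levi}). We do not decide whether this strictness can be dropped, and we do not treat solvability in spaces of distributions.

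The key to \eqref{E:intro} is Theorem \ref{T:moments}, which recovers support information from the jet of the horocycle transform at a single point of $K/M$. Obtaining moments by differentiating a Radon transform is a classical device (see \cite{St}), and support theorems in higher rank were obtained by microlocal methods in \cite{GQ}. For the boundary condition we use the multitemporal wave equation (\cite{STS}, \cite{PS}) and polyhedral Finsler distances (see \cite{KL}). The necessity proof is modelled on the Euclidean argument in \cite[\S3.7]{Ho0}.

\section{The Titchmarsh and Holmgren Theorems}

This section lists the general results that we quote. We write $m^*(\lambda)=m(e^{-i\langle\lambda,\cdot\rangle})$ for $m\in\E'(\mathbb R^l)$. The contour shift in the proof of the Paley--Wiener theorem \cite[Theorem 7.3.1]{Ho1} shows that $m$ is supported in $\{H:\langle\xi,H\rangle\le c\}$ provided that
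\begin{equation}\label{E:halfspace}
|m^*(\lambda+it\xi)|\le C(1+|\lambda|+t)^k e^{ct}\qquad(\lambda\in\mathbb R^l,\ t>0).
\end{equation}

\begin{theorem}[Titchmarsh, Lions; {\cite[Theorem 4.3.3]{Ho1}}]\label{T:TL}
If $m_1,m_2\in\E'(\mathbb R^l)$, then $\ch\supp(m_1*m_2)=\ch\supp m_1+\ch\supp m_2$. In particular $\ch\supp p(\partial)m=\ch\supp m$ for every polynomial $p\neq0$.
\end{theorem}

In the next two theorems, $P$ is a differential operator of order $m$ with real analytic coefficients and principal symbol $P_m$.

\begin{theorem}[Holmgren; {\cite[Theorem 8.6.5]{Ho1}}]\label{T:Holmgren}
Let $Pu=0$, and let $\Psi$ be a smooth real function whose restriction to $\supp u$ has a local minimum at $x$, with $d\Psi(x)\ne0$. Then $P_m(x,d\Psi(x))=0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.2.1]{Ho0}}]\label{T:null}
Let $\varphi$ be real valued and analytic near $z$, with $\varphi(z)=0$, $d\varphi(z)\neq0$ and $P_m(x,d\varphi(x))\equiv0$. Assume that the fiber derivative of $P_m$ at $d\varphi(z)$ is nonzero. Then in some neighborhood of $z$ the equation $Pu=0$ has a $C^m$ solution with support $\{\varphi\le0\}$.
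\end{theorem}

\begin{theorem}[{\cite[Ch.~IV, 6.4 and 7.7]{Sch}}]\label{T:Frechet}
A continuous linear map between Fr\'echet spaces is onto if and only if its adjoint is injective and has weak$^*$ closed range. A subspace of the dual of a Fr\'echet space is weak$^*$ closed if its intersection with the polar of each neighborhood of $0$ is weak$^*$ closed.
\end{theorem}

\section{Noncompact Symmetric Spaces: Notation and Convexity}

Our notation is that of \cite{GASS}. The group $G$ is connected and semisimple with finite center, $\fg=\fk+\fp$ is a Cartan decomposition with involution $\theta$, and $G=NAK$. The Killing form $\langle\ ,\ \rangle$ gives the metric on $X$ and identifies $\fa$ with $\fa^*$. We write $\fa^+$ for the open positive chamber, $W$ for the Weyl group, $\rho$ for the half sum of the positive roots, and $B=K/M$. If $x=kn\exp H\cdot o$ and $b=kM$, we put $A(x,b)=H$. Then
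\begin{equation}\label{E:cocycle}
A(g\cdot x,b)=A(g\cdot o,b)+A(x,g^{-1}\cdot b).
\end{equation}

The vector distance $\kappa(x,y)\in\overline{\fa^+}$ is defined by $\kappa(g\cdot o,g\exp H\cdot o)=H$ for $H\in\overline{\fa^+}$. Thus $\kappa(y,x)\in-W\kappa(x,y)$. Kostant's convexity theorems \cite{Ko} give
\begin{equation}\label{E:Kostant}
A(x,B)=\ch\bigl(W\kappa(o,x)\bigr),\qquad
\max_{k\in K}\langle\Ad(k)\xi,H\rangle=\max_{w\in W}\langle w\xi,H\rangle\quad(\xi,H\in\fa).
\end{equation}
Write $H'\preceq H$ if $H-H'$ is a nonnegative combination of simple roots. This holds whenever $H\in\overline{\fa^+}$ and $H'\in\ch(WH)$. For $\xi\in\overline{\fa^+}$ put
\[
d_\xi(x,y)=\langle\xi,\kappa(x,y)\rangle=\max_{b\in B}\,\langle\xi,A(y,b)-A(x,b)\rangle .
\]
Each $d_\xi$ satisfies the triangle inequality, and therefore
\begin{equation}\label{E:triangle}
\kappa(x,z)\preceq\kappa(x,y)+\kappa(y,z).
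\end{equation}
If $\xi\in\fa^+$, then $d_\xi$ is comparable with the Riemannian distance $d$.

Let $\mathbb D(X)$ be the algebra of invariant differential operators, and let $\gamma\colon\mathbb D(X)\to S(\fa)^W$ be the Harish-Chandra isomorphism. The functions $e_{\lambda,b}=e^{(i\lambda+\rho)A(\cdot,b)}$ satisfy $De_{\lambda,b}=\gamma(D)(i\lambda)\,e_{\lambda,b}$. Each $p\in S(\fa)^W$ extends to a $G$-invariant function $\bar p$ on $TX$, polynomial on the fibers, and these functions separate the $G$-orbits in $TX$. If $\gamma(D)=p$ is homogeneous, then $D$ has principal symbol $\bar p$.

The Busemann functions of $X$ which vanish at $o$ are the functions $\beta=-\langle\xi,A(\cdot,b)\rangle$, where $b\in B$ and $\xi\in\overline{\fa^+}$ is a unit vector. They are smooth and convex, with gradient of length one. Their sublevel sets are the horoballs.

\begin{definition}
The \emph{weak hull} of a compact set $E\subset X$ is
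\[
\wh E=\{x\in X:\ \beta(x)\ge\min\nolimits_E\beta\ \text{ for all Busemann functions }\beta\}.
\]
An open set $\Omega\subset X$ is \emph{weakly convex} if its complement is a union of closed horoballs. Equivalently, for each $z\notin\Omega$ there is a Busemann function with $\beta>\beta(z)$ on $\Omega$.
\end{definition}

\begin{lemma}\label{L:hull}
The set $\wh E$ is compact, and $E\subset\wh E\subset\ch E$. Every convex open set is weakly convex. If $\Omega$ is weakly convex and $E\subset\Omega$, then $\wh E\subset\Omega$.
\end{lemma}

\begin{proof}
Let $C$ be closed and convex, let $z\notin C$, and let $y$ be the point of $C$ nearest to $z$. Let $\beta$ be the Busemann function of the ray from $y$ through $z$. The derivative of $\beta$ at $y$ along any segment in $C$ is nonnegative, so by convexity $\beta\ge\beta(y)>\beta(z)$ on $C$. This proves the first assertion.

If $\Omega$ is open and convex, every $z\notin\Omega$ is a limit of points outside $\overline\Omega$. Apply the above to $C=\overline\Omega$ and pass to a limit in the compact family of Busemann functions. We get $\beta\ge\beta(z)$ on $\Omega$, and the inequality is strict because $\nabla\beta\neq0$. The last assertion is immediate from the definitions.
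\end{proof}

\section{Supports and the Fourier and Radon Transforms}

For $u\in\E'(X)$ and $b\in B$, the Fourier transform and the horocycle Radon transform are
\[
\widetilde u(\lambda,b)=u(e_{-\lambda,b}),\qquad
\widehat u_b(\psi)=u\bigl(\psi(A(\cdot,b))\bigr)\quad(\psi\in\E(\fa)).
\]
They are related by $\widetilde u(\lambda,b)=(e^\rho\,\widehat u_b)^*(\lambda)$. If $\mu\in\E'(X)$ is $K$-invariant, then $\widetilde\mu(\lambda)$ and the Abel transform $\mathcal A\mu=e^\rho\,\widehat\mu_b$ do not depend on $b$, and
\begin{equation}\label{E:conv}
e^\rho\,(u*\mu)^\wedge_b=(e^\rho\,\widehat u_b)*\mathcal A\mu .
\end{equation}

Let $\mathcal K^W$ be the space of smooth functions $\Psi$ on $\fa^*_{\mathbb C}\times B$ which are holomorphic in $\lambda$, satisfy a bound $|\Psi(\lambda,b)|\le C(1+|\lambda|)^ke^{R|\operatorname{Im}\lambda|}$, and are such that $\int_B\Psi(\lambda,b)e_{\lambda,b}\,db$ is $W$-invariant in $\lambda$. By Helgason's Paley--Wiener theorem \cite[Ch.~III, \S5]{GASS}, the Fourier transform is a bijection of $\E'(X)$ onto $\mathcal K^W$.

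The action of $G$ on $X$ induces an action of $U(\fg)$ on $\E'(X)$. It does not enlarge supports, and it commutes with $u\mapsto u*\mu$.

\begin{theorem}\label{T:moments}
Let $u\in\E'(X)$ and $b\in B$, and let $Q\subset\fa$ be closed and convex. If $(Zu)^\wedge_b$ is supported in $Q$ for every $Z\in U(\fg)$, then $A(\supp u,b)\subset Q$.
\end{theorem}

\begin{proof}
We may assume that $b=eM$. We use the coordinates $(n,H)\mapsto n\exp H\cdot o$ on $X$, in which $A(\cdot,b)=H$. For $v\in U(\fg)u$ and a polynomial $q$ on $N$, define $m_q(v)\in\E'(\fa)$ by
\[
m_q(v)(\psi)=v\bigl(q(n)\psi(H)\bigr).
\]
It suffices to show that every $m_q(v)$ is supported in $Q$. Indeed, polynomials are dense in $\E(N)$, so $u$ then vanishes on $N\times(\fa\setminus Q)$.

Let $H_*\in\fa$ be the element on which all simple roots equal $1$. Let $\mathcal P_k$ be the finite dimensional space of polynomials with $q(e^{tH_*}ne^{-tH_*})=e^{kt}q(n)$. We use induction on the degree $k$. The case $k=0$ is the hypothesis, so let $k\geq1$.

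Let $Z\in\fg_{-\alpha}$, where $\alpha>0$ and $j=\alpha(H_*)\le k$. Decompose
\[
\Ad(n^{-1})Z=Y_{\fn}+Y_{\fa}+Y_{\mathfrak m}+\sum_{\sigma>0}Y_{-\sigma}.
\]
The component in $\fg_\sigma$, where $\sigma$ is any root or $0$, is a polynomial in $n$ of degree $j+\sigma(H_*)$. For $a=\exp H$ and $\sigma>0$ we have
\[
\Ad(a^{-1})Y_{-\sigma}\equiv-e^{2\sigma(H)}\Ad(a^{-1})\theta Y_{-\sigma}\pmod{\fk}.
\]
Hence the vector field on $X$ generated by $Z$ is
\[
Z^*=Y_\fn-\sum_{\sigma>0}e^{2\sigma(H)}\,\theta Y_{-\sigma}+\partial_{Y_\fa},
\]
where elements of $\fn$ act as left invariant vector fields on $N$. Write $Y_\fa=\sum_i y_i(n)H_i$ in a basis of $\fa$. For $q\in\mathcal P_{k-j}$ we obtain
\[
Z^*(q\psi)=q'\psi+\sum_i y_iq\,\partial_{H_i}\psi+\sum_{\sigma>0}q_\sigma e^{2\sigma}\psi .
\]
Here $q'$ and the $y_iq$ lie in $\mathcal P_k$, and $q_\sigma$ has degree $k-2\sigma(H_*)<k$. The induction hypothesis applies to $m_q(Zv)$ and to the $m_{q_\sigma}(v)$. Therefore
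\begin{equation}\label{E:system}
m_{q'}(v)-\sum_i\partial_{H_i}m_{y_iq}(v)\quad\text{is supported in }Q .
\end{equation}

Now consider the functions
\[
x_Z(n)=\langle H_*,Y_\fa\rangle=\langle\Ad(n)H_*,Z\rangle .
\]
In exponential coordinates the map $n\mapsto\Ad(n)H_*-H_*$ from $N$ to $\fn$ is triangular with invertible diagonal part, so it has a polynomial inverse. Thus the $x_Z$ generate the algebra of polynomials on $N$. We can therefore choose pairs $(Z,q)$ as above for which the products $x_Zq$ form a basis of $\mathcal P_k$.

For these pairs, \eqref{E:system} says that $\mathcal M(\partial)\mathbf m$ is supported in $Q$. Here $\mathbf m$ is the column of the $m_q(v)$ for $q$ in this basis, and $\mathcal M$ is a square matrix of affine functions on $\fa$. The linear part of $\mathcal M$ takes the value $-I$ at $H_*$, so the polynomial $\det\mathcal M$ is not zero. By Cramer's rule $(\det\mathcal M)(\partial)\mathbf m$ is supported in $Q$. Since $Q$ is convex, Theorem \ref{T:TL} shows that $\mathbf m$ is supported in $Q$.
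\end{proof}

\begin{corollary}\label{C:local}
Let $Q\subset\fa$ be closed and convex. If $\widehat u_{b'}$ is supported in $Q$ for all $b'$ near $b$, then $A(\supp u,b)\subset Q$.
\end{corollary}

\begin{proof}
Let $\psi$ be a test function on $\fa\setminus Q$. By \eqref{E:cocycle}, $u\bigl(\psi(A(g\,\cdot,b))\bigr)=0$ for all $g$ near $e$. Differentiating in $g$ gives the hypothesis of Theorem \ref{T:moments}.
\end{proof}

For a compact set $C\subset X$, define the support function $h_C(b,\xi)=\max_{x\in C}\langle\xi,A(x,b)\rangle$. It is continuous on $B\times\fa$.

\begin{theorem}[Paley--Wiener theorem for convex sets]\label{T:PW}
Let $C\subset X$ be compact and convex, or more generally let $C=\wh C$. The Fourier transform is a bijection from the distributions supported in $C$ onto the functions $\Psi\in\mathcal K^W$ which satisfy, for some $C_0$ and $k$,
\begin{equation}\label{E:PW}
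|\Psi(\lambda,b)|\le C_0(1+|\lambda|)^k\,e^{h_C(b,\operatorname{Im}\lambda)}\qquad(\lambda\in\fa^*_{\mathbb C},\ b\in B).
\end{equation}
It is enough to require \eqref{E:PW} for $\operatorname{Im}\lambda\in\fa^+$.
\end{theorem}

\begin{proof}
Suppose that $\supp u\subset C$. Multiply $e_{-\lambda,b}$ by a standard cutoff function, equal to $1$ near $C$ and supported within distance $(1+|\lambda|)^{-1}$ of $C$. Since $u$ has finite order, \eqref{E:PW} follows.

Conversely, let $\Psi=\widetilde u$ satisfy \eqref{E:PW} for $\operatorname{Im}\lambda\in\fa^+$, and fix $\xi\in\fa^+$. By \eqref{E:halfspace}, each $\widehat u_{b}$ is supported in $\{\langle\xi,\cdot\rangle\le h_C(b,\xi)\}$. Corollary \ref{C:local} and the continuity of $h_C$ give $\langle\xi,A(\cdot,b)\rangle\le h_C(b,\xi)$ on $\supp u$. This extends to $\xi\in\overline{\fa^+}$ by continuity. Hence $\supp u\subset\wh C=C$.
\end{proof}

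\section{The Theorem of Supports}

For $E\subset X$ and a $K$-invariant set $F\subset X$, put
\[
E\cdot F=\{g\cdot y:\ g\cdot o\in E,\ y\in F\}.
\]
Then $\supp(u*\mu)\subset\supp u\cdot\supp\mu$. For compact $E$, let $\Pi_b(E)\subset\fa$ be the convex hull of $A(E,b)$.

\begin{theorem}\label{T:supports}
Let $u,\mu\in\E'(X)$ be nonzero, with $\mu$ $K$-invariant. Then for every $b\in B$,
\begin{equation}\label{E:supports}
\Pi_b(\supp(u*\mu))=\Pi_b(\supp u)+\ch\supp\mathcal A\mu=\Pi_b(\supp u\cdot\supp\mu).
\end{equation}
Consequently $\supp(u*\mu)$ and $\supp u\cdot\supp\mu$ have the same weak hull and the same closed convex hull.
\end{theorem}

\begin{proof}
By Theorem \ref{T:moments}, for every $v\in\E'(X)$ the set $\Pi_b(\supp v)$ is the closed convex hull of the union of the sets $\supp(Zv)^\wedge_b$, $Z\in U(\fg)$. By \eqref{E:conv} and Theorem \ref{T:TL},
\[
\ch\supp\bigl(Z(u*\mu)\bigr)^\wedge_b=\ch\supp(Zu)^\wedge_b+\ch\supp\mathcal A\mu .
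\]
Taking the closed convex hull of the union over $Z$ gives the first equality in \eqref{E:supports}. The case $u=\delta_o$ gives
\begin{equation}\label{E:radial}
\Pi_b(\supp\mu)=\ch\supp\mathcal A\mu .
\end{equation}
Since $\supp\mu$ is $K$-invariant, \eqref{E:cocycle} shows that $A(\supp u\cdot\supp\mu,b)=A(\supp u,b)+A(\supp\mu,b)$. This proves the second equality.

The weak hull of a compact set $E$ is determined by the sets $\Pi_b(E)$, and $\ch E=\ch\wh E$ by Lemma \ref{L:hull}. The last assertion follows.
\end{proof}

Since $Du=u*D\delta_o$, we have the following special case.

\begin{corollary}\label{C:D}
If $0\neq D\in\mathbb D(X)$ and $u\in\E'(X)$, then $\wh\supp Du=\wh\supp u$.
\end{corollary}

\section{Convolution and Mean Value Operators on Convex Domains}

Let $\mu^\vee$ be the image of $\mu$ under inversion in $G$. Its spherical transform is $\widetilde\mu(-\lambda)$. For an open set $\Omega\subset X$ put
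\[
\Omega_\mu=\{x\in X:\ \{x\}\cdot\supp\mu^\vee\subset\Omega\}.
\]
Then $c_\mu f=f*\mu$ maps $\E(\Omega)$ into $\E(\Omega_\mu)$, and its adjoint is $v\mapsto v*\mu^\vee$. For a differential operator, $\Omega_\mu=\Omega$.

The function $\widetilde\mu$ is called \emph{slowly decreasing} if there is an $a>0$ such that
\[
\sup\{|\widetilde\mu(\zeta)|:\ |\zeta-\lambda|\le a\log(2+|\lambda|)\}\ge(a+|\lambda|)^{-a}\qquad(\lambda\in\fa^*).
\]
In that case, by \cite[Theorem 5.1]{CGK} and its proof, $c_\mu$ maps $\E(X)$ onto $\E(X)$, and
\begin{equation}\label{E:range}
\E'(X)*\mu^\vee=\{T\in\E'(X):\ \widetilde T(\lambda,b)/\widetilde\mu(-\lambda)\text{ is entire for each }b\}
\end{equation}
is weak$^*$ closed in $\E'(X)$.

\begin{theorem}\label{T:surj}
Let $\Omega\subset X$ be open and convex, or more generally weakly convex, and let $\widetilde\mu$ be slowly decreasing.
\begin{enumerate}
\item[(i)] The map $c_\mu\colon\E(\Omega)\to\E(\Omega_\mu)$ is surjective.
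\item[(ii)] Its kernel is the closed span of the solutions of the form $q(A(\cdot,b))\,e_{\lambda,b}$, where $q$ is a polynomial on $\fa$.
\end{enumerate}
In particular $D\E(\Omega)=\E(\Omega)$ for every nonzero $D\in\mathbb D(X)$.
\end{theorem}

\begin{proof}
Let $v\in\E'(X)$, and suppose that $v*\mu^\vee\in\E'(\Omega)$. By Theorem \ref{T:supports} and Lemma \ref{L:hull},
\[
\supp v\cdot\supp\mu^\vee\subset\wh\supp(v*\mu^\vee)\subset\Omega ,
\]
so that $v\in\E'(\Omega_\mu)$. Hence
\begin{equation}\label{E:localrange}
\E'(\Omega_\mu)*\mu^\vee=\E'(\Omega)\cap\bigl(\E'(X)*\mu^\vee\bigr).
\end{equation}
The right side is weak$^*$ closed in $\E'(\Omega)$. The adjoint of $c_\mu$ is injective by Theorem \ref{T:supports}. So (i) follows from Theorem \ref{T:Frechet}.

For (ii), let $T\in\E'(\Omega)$ annihilate all solutions of the stated form. We have $e_{\lambda,b}*\mu=\widetilde\mu(\lambda)e_{\lambda,b}$. If $t\mapsto\widetilde\mu(\lambda+t\eta)$ has a zero of order $k$ at $t=0$, then the $t$-derivatives of $e_{\lambda+t\eta,b}$ at $0$ of order less than $k$ are such solutions. Thus $\widetilde T(-\lambda-t\eta,b)$ vanishes to order at least $k$.

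Taking lines transversal to the zero set of $\widetilde\mu$ at its smooth points, we see that $\widetilde T(-\lambda,b)/\widetilde\mu(\lambda)$ is holomorphic outside a set of codimension two. It is therefore entire. By \eqref{E:range} and \eqref{E:localrange}, $T=v*\mu^\vee$ with $v\in\E'(\Omega_\mu)$. So $T$ annihilates the whole kernel, and (ii) follows from the Hahn--Banach theorem.
\end{proof}

\begin{corollary}
Let $\Omega$ be open and convex, and put $\Omega_h=\{g\cdot o: gKh\cdot o\subset\Omega\}$. If $M^h$ is surjective on $\E(X)$, then $M^h\colon\E(\Omega)\to\E(\Omega_h)$ is surjective. This holds for all $h$ if $X$ has rank one or $G$ is complex, and on every $X$ if $\log h\in\fa^+$ is far enough from the walls.
\end{corollary}

\begin{proof}
We have $M^h=c_\mu$, where $\mu^\vee$ is the invariant probability measure on $Kh\cdot o$. Surjectivity on $\E(X)$ implies that $\widetilde\mu$ is slowly decreasing \cite{GKW}. The cases listed are treated in \cite[\S\S7--9]{CGK}.
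\end{proof}

\section{A Unique Continuation Theorem}

For domains that are not weakly convex we need a local form of Corollary \ref{C:D}. Two tangent vectors $v,\nu$ at a point of $X$ are said to \emph{commute} if $[v,\nu]=0$ after the point is moved to $o$. Equivalently, they are tangent to a common flat. A vector $\nu$ is \emph{regular} if the vectors commuting with it form a space of dimension $\dim\fa$, and \emph{singular} otherwise.

\begin{theorem}\label{T:UC}
Let $\varphi$ be a real $C^2$ function near $y\in X$, with $\nu=\nabla\varphi(y)\ne0$. Assume that $\Hess\varphi(v,v)>0$ for all nonzero $v\perp\nu$ which commute with $\nu$. Let $0\ne D\in\mathbb D(X)$, and let $u$ be a distribution near $y$ with $Du=0$ and $\supp u\subset\{\varphi\le\varphi(y)\}$. Then $y\notin\supp u$.
\end{theorem}

The proof uses the multitemporal wave equation. For $u\in C_c^\infty(X)$, $x\in X$ and $H\in\fa$, put
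\[
\phi_u(x,H)=\int_{\fa^*}e^{i\lambda(H)}\int_B\widetilde u(\lambda,b)\,e_{\lambda,b}(x)\,db\,d\sigma(\lambda),
\]
where $\sigma$ is the Plancherel measure in the Fourier inversion formula. This function is smooth, it is $W$-invariant in $H$, and
\begin{equation}\label{E:wave}
\phi_u(x,0)=u(x),\qquad \phi_{Du}=D_x\phi_u=\gamma(D)(\partial_H)\phi_u\quad(D\in\mathbb D(X)).
\end{equation}
Moreover $\phi_u(\cdot,H)=u*\omega_H$, where $\omega_H\in\E'(X)$ is the $K$-invariant distribution with Abel transform $|W|^{-1}\sum_w\delta_{-wH}$. By \eqref{E:radial} and \eqref{E:Kostant}, $\kappa(o,\supp\omega_H)\subset\ch(-WH)$. Hence
\begin{equation}\label{E:speed}
\phi_u(x,H)\neq0\ \Longrightarrow\ \kappa(x,y)\in\ch(WH)\ \text{ for some }y\in\supp u .
\end{equation}

For $\xi\in\fa^+$ and $Y\in\fp$, put $\|Y\|_\xi=\max_k\langle\Ad(k)\xi,Y\rangle$. We extend this to a continuous $G$-invariant function on $TX$. By \eqref{E:Kostant}, it is $W$-invariant on $\fa$ and equals $\langle\xi,\cdot\rangle$ on $\overline{\fa^+}$.

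\begin{lemma}\label{L:tube}
Let $\xi\in\fa^+$, and let $V$ be a neighborhood of $x$. If $\phi_u=0$ on $V\times\{\|H\|_\xi<R\}$, then $u(y)=0$ whenever $d_\xi(x,y)<R$.
\end{lemma}

\begin{proof}
We may assume that $x=o$ and $y=\exp H_0\cdot o$, where $0\neq H_0\in\overline{\fa^+}$. Choose $c$ with $\|H_0\|_\xi<c<R$. Near the geodesic through $x$ and $y$ use the coordinates
\[
(s,Y)\mapsto\exp(sH_0)\exp Y\cdot o,\qquad Y\in\fp,\ Y\perp H_0 .
\]
Then $\partial_s$ is a Killing field, and $\|\partial_s\|_\xi=\|H_0\|_\xi$ when $Y=0$. Choose $\epsilon>0$ so small that $\|\partial_s\|_\xi<c$ for $|Y|\le\epsilon$, and that the disc $\{s=0,\ |Y|\le\epsilon\}$ lies in $V$.

Put $L(H)=k^{-1}\log\sum_we^{k\langle w\xi,H\rangle}$, with $k$ so large that $L(0)<R-c$. Then $L\ge\|\cdot\|_\xi\geq0$ and $\nabla L\in\ch(W\xi)$. Let $\chi$ be smooth, with $\chi(s)=cs$ on $[0,1]$, $\chi'\ge c$, and $\chi(2)\ge R$. Consider the proper function
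\[
\Psi=L(H)+\chi(s)+R\epsilon^{-2}|Y|^2\qquad(0\le s\le2,\ |Y|\le\epsilon,\ H\in\fa).
\]

Suppose that $u(y)\neq0$. Then the minimum of $\Psi$ on $\supp\phi_u$ is at most $L(0)+c<R$. At a minimum point we therefore have $s<2$, $|Y|<\epsilon$ and $\|H\|_\xi<R$. The hypothesis then gives $s>0$.

We apply Theorem \ref{T:Holmgren} at this point to the equations \eqref{E:wave}. It gives $\bar p(\nabla_x\Psi)=p(\nabla L)$ for all homogeneous $p\in S(\fa)^W$. So $\nabla_x\Psi$ is $G$-conjugate to $\nabla L\in\ch(W\xi)$. Hence
\[
c\le\chi'(s)=\langle\nabla_x\Psi,\partial_s\rangle\le\|\partial_s\|_\xi<c,
\]
which is absurd.
\end{proof}

\begin{lemma}\label{L:ball}
Let $\xi,H_0\in\fa^+$, $r=\langle\xi,H_0\rangle$ and $\mathcal B=\{y:d_\xi(x,y)\le r\}$. Let $u$ be a distribution near $\mathcal B$ with $Du=0$, where $0\ne D\in\mathbb D(X)$. If $\kappa(x,y)=H_0$ for every $y\in\mathcal B\cap\supp u$, then $\mathcal B\cap\supp u$ is empty.
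\end{lemma}

\begin{proof}
Cut off $u$ outside a neighborhood of $\mathcal B$. Put $u_j=u*\psi_j$, where $\psi_j$ is a smooth $K$-invariant approximate identity with supports shrinking to $o$. Since $\xi\in\fa^+$, there is a constant $C_1$ such that $|H|\le C_1\langle\xi,H\rangle$ for all $H\succeq0$. Choose $\eta>0$ so that the closed ball $U$ about $H_0$ of radius $\eta+C_1(1+|\xi|)\eta$ lies in $\fa^+$.

By compactness there are $\epsilon\in(0,\eta)$ and a neighborhood $V$ of $x$ such that the following holds for all $x'\in V$ and all large $j$. The set $\{y:d_\xi(x',y)\le r+\epsilon\}$ does not meet $\supp Du_j$, and its points in $\supp u_j$ satisfy $|\kappa(x',y)-H_0|<\eta$.

Fix such $x'$ and $j$, and put $\phi=\phi_{u_j}(x',\cdot)$ and $p=\gamma(D)$. By \eqref{E:wave} and \eqref{E:speed}, $p(\partial)\phi=0$ on $\{\|H\|_\xi<r+\epsilon\}$.

Let $H\in\overline{\fa^+}$ lie in this set, with $\phi(H)\ne0$. By \eqref{E:speed} there is an $H'\preceq H$ with $|H'-H_0|<\eta$. Then $\langle\xi,H-H'\rangle<\epsilon+|\xi|\eta$, so $H\in U$.

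It follows that on the half-space $\{\langle\xi,H\rangle<r+\epsilon\}$, the function $\phi_1$ equal to $\phi$ in $\fa^+$ and to $0$ elsewhere is smooth, has bounded support, and satisfies $p(\partial)\phi_1=0$. Let $t<r+\epsilon$. Multiply $\phi_1$ by a smooth function of $\langle\xi,H\rangle$ which equals $1$ on $(-\infty,t]$ and vanishes near $[r+\epsilon,\infty)$. Theorem \ref{T:TL} shows that the product vanishes where $\langle\xi,H\rangle<t$. Thus $\phi_1=0$.

By $W$-invariance, $\phi_{u_j}=0$ on $V\times\{\|H\|_\xi<r+\epsilon\}$. Lemma \ref{L:tube} gives $u_j=0$ on $\{d_\xi(x,\cdot)<r+\epsilon\}$. Now let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:UC}]
We may assume that $y=o$, $\varphi(o)=0$ and $\xi_0=-\nu\in\overline{\fa^+}$. Suppose that $o\in\supp u$.

Fix $H_1\in\fa^+$, and put $x_0=\exp(-tH_1)\cdot o$ and $f=d_{\xi_0}(x_0,\cdot)$, where $t>0$. Since $\kappa(x_0,o)=tH_1$ is regular, $f$ is smooth near $o$, and $\nabla f(o)=\xi_0$. The Hessian of $f$ at $o$ is diagonal in the decomposition $\fp=\fa+\sum_{\alpha>0}\fp_\alpha$. It is $0$ on $\fa$ and $\alpha(\xi_0)\coth(t\alpha(H_1))$ on $\fp_\alpha$. So its kernel is the centralizer of $\nu$ in $\fp$, and its other eigenvalues tend to $+\infty$ as $t\to0$.

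We can therefore fix $t$ so that $\Hess(f+\varphi)$ is positive definite on $\nu^\perp$. For large $\Lambda$, the function $f+\varphi+\Lambda\varphi^2$ then has a strict local minimum at $o$. Since $\varphi+\Lambda\varphi^2\le0$ on $\supp u$ near $o$, the restriction of $f$ to $\supp u$ has a strict local minimum at $o$.

Choose a small open ball $V_0$ about $o$ such that $\kappa(x_0,\cdot)$ is regular on $\overline V_0$, and such that $o$ is the only minimum point of $f$ on $E=\overline V_0\cap\supp u$. For $\xi\in\fa^+$ close to $\xi_0$, all minimum points of $d_\xi(x_0,\cdot)$ on $E$ lie in $V_0$. For almost every $\xi$, the function $\langle\xi,\cdot\rangle$ has exactly one minimum point $H_2$ on the compact set $\kappa(x_0,E)$. Fix a $\xi\in\fa^+$ with both properties, and take $y_1\in E$ with $\kappa(x_0,y_1)=H_2$.

Let $x$ be the point of the segment from $x_0$ to $y_1$ with $\kappa(x,y_1)=sH_2$. We take $s>0$ so small that $\mathcal B=\{d_\xi(x,\cdot)\le s\langle\xi,H_2\rangle\}$ lies in $V_0$. If $y'\in\mathcal B\cap\supp u$, then \eqref{E:triangle} gives
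\[
\kappa(x_0,y')\preceq(1-s)H_2+\kappa(x,y').
\]
Paired with $\xi$, the right side is at most $\langle\xi,H_2\rangle$. So $\kappa(x_0,y')=H_2$, and the two sides have the same pairing with $\xi$. As $\xi\in\fa^+$, the two sides are equal, that is, $\kappa(x,y')=sH_2$.

Lemma \ref{L:ball} now shows that $\mathcal B\cap\supp u$ is empty. But this set contains $y_1$.
\end{proof}

\section{The Case of a General Domain}

Let $\Omega\subset X$ be an open set with $C^2$ boundary. Near $\partial\Omega$, let $\varrho$ be the signed distance to $\partial\Omega$, negative in $\Omega$. Then $\nu=\nabla\varrho$ is the outer unit normal of the level surfaces, and $S=\Hess\varrho$ is their shape operator, with $S\nu=0$.

\begin{definition}
The \emph{Levi form} of $\Omega$ at $z\in\partial\Omega$ is the restriction of $\langle Sv,v\rangle$ to the vectors $v\in T_z\partial\Omega$ which commute with $\nu(z)$.
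\end{definition}

At a regular normal, the Levi form lives on a space of dimension $\operatorname{rank}X-1$.

\begin{theorem}\label{T:Levi}
Let $\Omega\subset X$ be an open set with $C^2$ boundary.
\begin{enumerate}
\item[(i)] If $D\E(\Omega)=\E(\Omega)$ for all nonzero $D\in\mathbb D(X)$, then the Levi form is positive semidefinite at every boundary point with regular normal.
\item[(ii)] Conversely, suppose that the Levi form is positive semidefinite at every boundary point with regular normal, and positive definite at every boundary point with singular normal. Then $D\E(\Omega)=\E(\Omega)$ for all nonzero $D\in\mathbb D(X)$.
\end{enumerate}
\end{theorem}

We write $D^t\in\mathbb D(X)$ for the transpose of $D$.

\subsection{Sufficiency}
We first show that control of supports is enough.

\begin{lemma}\label{L:Pconvex}
Let $0\neq D\in\mathbb D(X)$. Suppose that for every compact $E\subset\Omega$ there is a compact $E'\subset\Omega$ which contains $\supp u$ whenever $u\in\E'(\Omega)$ and $\supp D^tu\subset E$. Then $D\E(\Omega)=\E(\Omega)$.
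\end{lemma}

\begin{proof}
The operator $D^t$ is injective on $\E'(\Omega)$ by Corollary \ref{C:D}. The polar of a neighborhood of $0$ in $\E(\Omega)$ is weak$^*$ metrizable, and its elements are supported in a fixed compact set $E$. By Theorem \ref{T:Frechet}, it suffices to consider a sequence $D^tu_j$ in such a polar with a weak$^*$ limit $T$, and to show that $T\in D^t\E'(\Omega)$.

For $f\in\E(X)$ we have $u_j(Df)\to T(f)$, and $D\E(X)=\E(X)$ by \cite{He}. By the Banach--Steinhaus theorem, $u_j$ converges to some $u\in\E'(X)$. Then $\supp u\subset E'$ and $D^tu=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Levi}(ii)]
Let $E\subset\Omega$ be compact. Choose $\delta_0>0$, smaller than $1$ and than $d(E,\partial\Omega)$, such that $\varrho$ is $C^2$ with bounded Hessian on the part of $\{-\delta_0<\varrho\leq0\}$ within distance $1$ of $\wh E$.

Let $u\in\E'(\Omega)$ with $\supp D^tu\subset E$. By Corollary \ref{C:D}, $\supp u\subset\wh E$. By Lemma \ref{L:Pconvex}, it suffices to prove that $d(\supp u,\partial\Omega)\ge\delta_0$. Suppose instead that this distance is $\delta_1\in(0,\delta_0)$. Let $E_1$ be the compact set of points of $\supp u$ at distance $\delta_1$ from $\partial\Omega$.

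Along an inner normal geodesic, with arc length $t$, the shape operator satisfies the Riccati equation
\[
S_t'=S_t^2+R(\cdot,\nu)\nu .
\]
Let $v$ be a parallel field which commutes with $\nu$, so that $R(v,\nu)\nu=0$. Then $(S_tv)'=S_t(S_tv)$ and $\langle S_tv,v\rangle'=|S_tv|^2$. By the first identity, $|S_tv|$ changes by at most a bounded factor on $[0,\delta_0)$. By the second, there is therefore a $c>0$ such that
\begin{equation}\label{E:gain}
\langle S_tv,v\rangle\ge\langle S_0v,v\rangle+ct\,|S_tv|^2\qquad(0\le t<\delta_0).
\end{equation}

If $\nu$ were singular at a point of $E_1$, then \eqref{E:gain} and the hypothesis would let us apply Theorem \ref{T:UC} there, with $\varphi=\varrho$. This is impossible, so $\nu$ is regular on $E_1$.

Put $\chi=\frac12d(o,\cdot)^2$, so that $\Hess\chi\ge1$. Let $y_\epsilon$ maximize $-d(\cdot,\partial\Omega)+\epsilon\chi$ on $\supp u$. As $\epsilon\to0$, the points $y_\epsilon$ approach $E_1$. Near $y_\epsilon$, the function being maximized is $\varphi_\epsilon=\varrho+\epsilon\chi$.

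The centralizer of a regular vector depends smoothly on the vector. So if a unit vector $v'$ at $y_\epsilon$ commutes with $\nabla\varphi_\epsilon$, there is a $v$ commuting with $\nu$ such that $|v-v'|\le C\epsilon$. By \eqref{E:gain},
\[
\Hess\varphi_\epsilon(v',v')\ge\tfrac12c\delta_1|Sv|^2-2C\epsilon|Sv|-C'\epsilon^2+\epsilon\ \ge\ \epsilon-C''\epsilon^2 ,
\]
with constants independent of $\epsilon$. For small $\epsilon$, Theorem \ref{T:UC} gives $y_\epsilon\notin\supp u$. This is a contradiction.
\end{proof}

\subsection{Necessity}
We will construct an operator whose bicharacteristic direction is a negative direction of the Levi form.

\begin{lemma}\label{L:symbol}
Suppose that the Levi form takes a negative value at some boundary point with regular normal. Then there is a boundary point $z$ with the following property. After moving $z$ to $o$ and $\nu(z)$ into $\fa$, there is a real homogeneous $p\in S(\fa)^W$ such that $p(\nu)=0$ and $v=\nabla p(\nu)$ satisfies $\langle Sv,v\rangle<0$.
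\end{lemma}

\begin{proof}
Let $\nu\in\fa$ be regular, and let $v\in\fa\cap\nu^\perp$. Take
\[
q(H)=c\,\langle v,H\rangle\,\langle\nu,H\rangle^m\prod_j\ell_j(H)^2 .
\]
Here the $\ell_j$ are linear forms, nonzero at $\nu$, one vanishing on each line $\mathbb Rw\nu\ne\mathbb R\nu$, and $c$ is chosen so that $\nabla q(\nu)=v$. Put $p=\sum_wq\circ w$. Then $p(\nu)=0$.

If $-\nu\notin W\nu$, then $\nabla p(\nu)=v$. If $w_0\nu=-\nu$ for some $w_0\in W$, then $\iota=-w_0$ is an involution fixing $\nu$, and $\nabla p(\nu)=v+(-1)^{\deg p}\iota v$. In that case every vector of $\fa\cap\nu^\perp$ fixed by $\iota$ is the gradient of some $p$ of even degree. Every vector reversed by $\iota$ is the gradient of some $p$ of odd degree.

Now let $z$ be the given point. If $z$ is a limit of boundary points whose normal is not conjugate to its negative, replace $z$ by one of them, and we are done by continuity.

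Otherwise $\bar p(\nu)$ vanishes on $\partial\Omega$ near $z$ for every $p$ of odd degree. Since $\bar p$ is invariant under parallel transport, differentiation gives $S\nabla p(\nu)=0$. Thus $S$ annihilates the vectors reversed by $\iota$. The $\iota$-fixed part of a negative direction is then again a negative direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Levi}(i)]
Suppose that the conclusion fails, and take $z=o$, $p$ and $v$ from Lemma \ref{L:symbol}. Let $D$ be the operator with $\gamma(D^t)=p$.

We have $\nabla\bar p(\nu)=v\neq0$ and $v\perp\nu$. By the Cauchy--Kovalevskaya theorem, the equation $\bar p(\nabla\varphi)=0$ has a real analytic solution near $o$ with $\nabla\varphi(o)=\nu$ and
\[
\varphi(\exp Y\cdot o)=\langle\nu,Y\rangle+\tfrac12\Lambda|Y|^2\qquad(Y\in\fp,\ Y\perp v).
\]
Differentiating the equation gives $\Hess\varphi(v,\cdot)=0$ at $o$, while $\Hess\varphi=\Lambda$ on $v^\perp$. Since $\langle Sv,v\rangle<0$, the form $\Hess(\varphi-\varrho)$ is positive definite at $o$ when $\Lambda$ is large. Thus $\varrho<\varphi$ in a punctured neighborhood of $o$, and $\{\varphi\le0\}\subset\Omega\cup\{o\}$ near $o$.

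Multiply the solution of $D^tu=0$ given by Theorem \ref{T:null} by a cutoff function of small support which equals $1$ near $o$. We obtain a function $u$ with $o\in\supp u\subset\Omega\cup\{o\}$, such that $D^tu$ is continuous and has compact support in $\Omega$.

Let $u_t$ be the translate of $u$ by $\exp(-t\nu)$. Since $\varrho$ decreases along this flow near $o$, we have $u_t\in\E'(\Omega)$ for small $t>0$. The functions $D^tu_t$ are uniformly bounded and are supported in a fixed compact subset of $\Omega$. Hence $u_t(Df)$ is bounded in $t$ for each $f\in\E(\Omega)$.

If $D$ were onto, the $u_t$ would be equicontinuous on $\E(\Omega)$, and so supported in a fixed compact subset of $\Omega$. But $\supp u_t$ contains $\exp(-t\nu)\cdot o$, which tends to $o\in\partial\Omega$.
\end{proof}

\begin{remark}
In rank at least two, Theorem \ref{T:Levi}(i) shows that some nonzero invariant operator fails to be surjective on the complement of a closed ball. By Theorem \ref{T:surj}, all of them are surjective on the complement of a closed horoball, where the Levi form vanishes.
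\end{remark}

\end{document}
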